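\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}

\newcommand{\abbr}[1]{\textsc{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\SN}{\mathbb S_N}
\newcommand{\qs}{q_\star}
\newcommand{\Es}{E_\star}
\newcommand{\Gs}{G_\star}
\newcommand{\bx}{\mathbf x}
\newcommand{\BB}{\mathbf B}
\newcommand{\BJ}{\mathbf J}
\newcommand{\bsigma}{{\boldsymbol\sigma}}
\newcommand{\bv}{\mathsf v}
\newcommand{\cpt}{\mathsf{CP}}
\newcommand{\err}{\mathsf{Err}}
\newcommand{\Ra}{\mathcal R}
\newcommand{\Cr}{\mathscr C_N}
\newcommand{\ve}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\nsp}{\nabla_{\mathrm{sp}}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

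\title[Spin glass dynamics near critical points]
{Spherical spin glass dynamics near critical points:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 82C44; Secondary 82C31, 60H10, 60H07, 60K35}

\begin{abstract}
We give a short proof of the theorem of Dembo and Subag on the thermodynamic limit of Langevin dynamics for spherical mixed $p$-spin models, started on a band around a critical point of the Hamiltonian. We define the response function at finite $N$ as the normalized trace of the Jacobian of the flow. The limiting equations then hold along a single trajectory, up to Gaussian divergences of order $N^{-1/2}$. No change of measure, time discretization or self-averaging step is needed.
\end{abstract}

\maketitle

\section{Introduction}

In some mean-field models of glassy relaxation, the limit of many particles at fixed time is governed by closed equations for a few scalar functions. This note concerns the derivation of such equations for the diffusion
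\begin{equation}\label{diffusion}
d\bx_t=-f'(|\bx_t|^2/N)\,\bx_t\,dt-\beta\nabla H_\BJ(\bx_t)\,dt+d\BB_t
\end{equation}
in $\R^N$. Here $\BB$ is a standard Brownian motion, $|\cdot|$ is the Euclidean norm, and
\begin{equation}\label{potential}
H_\BJ(\bx)=\sum_{p=2}^m b_p\sum_{i_1,\dots,i_p=1}^N J_{i_1\cdots i_p}x^{i_1}\cdots x^{i_p},\qquad b_m\neq0,
\end{equation}
is the mixed $p$-spin Hamiltonian. The couplings $J_{i_1\cdots i_p}$ are independent centered Gaussians of variance $N^{1-p}$, independent of $\BB$. Thus $H_\BJ$ has covariance $N\nu(\bx\cdot\mathbf y/N)$, where $\nu(r)=\sum_p b_p^2r^p$. The model is \emph{pure} if $\nu$ is a monomial, and \emph{mixed} otherwise. The function $f$ is a soft version of the constraint $\bx\in\SN:=\{|\bx|^2=N\}$. We assume that $f'$ is locally Lipschitz on $[0,\infty)$ and that
\begin{equation}\label{eq:fcond}
f'(r)\ge Ar^{2k-1}-A'\qquad\text{for some } A>0,\ A'<\infty,\ k>m/4,\ \text{and all } r\ge0.
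\end{equation}

When $\bx_0$ is independent of $\BJ$, the limiting equations for correlation and response were predicted by Crisanti, Horner and Sommers \cite{CHS} and by Cugliandolo and Kurchan \cite{CK}. They were proved by Ben Arous, Dembo and Guionnet \cite{BDG}, and the hard spherical constraint was treated in \cite{DGM,Sellke}. At low temperature, however, the Gibbs measure of a pure model, or of a small perturbation of one, is carried by bands around deep critical points of $H_\BJ$ \cite{SubagGibbs,BSZ}. Dembo and Subag \cite{DS} found the limit of \eqref{diffusion} started on such a band. They first did so for the disorder conditioned to have a given critical point, and then transferred the result to a typical critical point of the unconditioned model. We prove both of these theorems.

Fix $\beta,\qs,T>0$ and $q_o\in[-\qs,\qs]$. For $\bsigma\in\qs\SN$, let $\mu^{q_o}_\bsigma$ be the uniform law on
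\[
\mathbb S_\bsigma(q_o):=\{\bx\in\SN:\ \bx\cdot\bsigma=Nq_o\}.
\]
The observables of interest are
\[
C_N(s,t)=\frac{\bx_s\cdot\bx_t}{N},\qquad
\chi_N(s,t)=\frac{\bx_s\cdot\BB_t}{N},\qquad
q_N(s)=\frac{\bx_s\cdot\bsigma}{N},\qquad
H_N(s)=-\frac{H_\BJ(\bx_s)}{N}.
\]
Write $\nsp$ for the gradient on the sphere $\qs\SN$ and $\partial_\perp$ for the outward normal derivative. The event
\begin{equation}\label{eq:CP}
\cpt(E,G,\bsigma):=\{H_\BJ(\bsigma)=-NE,\ \ \nsp H_\BJ(\bsigma)=0,\ \ \partial_\perp H_\BJ(\bsigma)=-G|\bsigma|\}
\end{equation}
imposes linear constraints on $\BJ$, and conditioning on it is understood in the usual Gaussian sense. We call $(E,G)$ \emph{admissible} if these constraints can be met. In the mixed case every pair is admissible, and in the pure case the condition is $G=mE/\qs^2$. Put $\psi(r)=r\nu''(r)+\nu'(r)$ and
\begin{equation}\label{eq:v}
\bv_{E,G}(r):=\ell(r)^\top\Sigma^+\begin{pmatrix}E\\ \qs^2G\end{pmatrix},\qquad
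\ell(r):=\begin{pmatrix}\nu(r)\\ r\nu'(r)\end{pmatrix},\qquad
\Sigma:=\begin{pmatrix}\nu(\qs^2)&\qs^2\nu'(\qs^2)\\ \qs^2\nu'(\qs^2)&\qs^2\psi(\qs^2)\end{pmatrix}.
\end{equation}
Here $\Sigma^+$ is the inverse of $\Sigma$ in the mixed case. In the pure case it is the pseudo-inverse, and $\bv_{E,G}(r)=E(r/\qs^2)^m$. Finally, let $\Delta_T=\{(s,t):0\le t\le s\le T\}$.

\begin{theo}\label{thm-macro}
Let $(\Es,\Gs)$ be admissible and $\bv_\star:=\bv_{\Es,\Gs}$. Under the conditions
\begin{equation}\label{eq:bc}
R(s,s)=1,\qquad C(s,t)=C(t,s),\qquad C(s,s)=K(s),\qquad K(0)=1,\qquad q(0)=q_o,
\end{equation}
the system
\begin{align}
\partial_sR(s,t)={}&-f'(K(s))R(s,t)+\beta^2\int_t^sR(s,u)R(u,t)\nu''(C(s,u))\,du,\label{eqR}\\
\partial_sC(s,t)={}&-f'(K(s))C(s,t)+\beta q(t)\bv_\star'(q(s))\nonumber\\
&+\beta^2\int_0^sR(s,u)\Big[\nu''(C(s,u))C(u,t)-q(t)\frac{\nu''(q(s))\nu'(q(u))}{\nu'(\qs^2)}\Big]du\nonumber\\
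&+\beta^2\int_0^tR(t,u)\Big[\nu'(C(s,u))-\frac{\nu'(q(s))\nu'(q(u))}{\nu'(\qs^2)}\Big]du,\label{eqC}\\
\partial_sq(s)={}&-f'(K(s))q(s)+\beta\qs^2\bv_\star'(q(s))\nonumber\\
&+\beta^2\int_0^sR(s,u)\Big[\nu''(C(s,u))q(u)-\qs^2\frac{\nu''(q(s))\nu'(q(u))}{\nu'(\qs^2)}\Big]du,\label{eqq}\\
\partial_sK(s)={}&1-2f'(K(s))K(s)+2\beta q(s)\bv_\star'(q(s))\nonumber\\
&+2\beta^2\int_0^sR(s,u)\Big[\psi(C(s,u))-\frac{\psi(q(s))\nu'(q(u))}{\nu'(\qs^2)}\Big]du,\label{eqK}\\
H(s)={}&\bv_\star(q(s))+\beta\int_0^sR(s,u)\Big[\nu'(C(s,u))-\frac{\nu'(q(s))\nu'(q(u))}{\nu'(\qs^2)}\Big]du\label{eqH}
\end{align}
has exactly one bounded continuous solution on $\Delta_T$, and this solution is Lipschitz. Set $R(s,t)=0$ for $t>s$, and $\chi(s,t)=\int_0^tR(s,u)\,du$.

Let $(E_N,G_N)\to(\Es,\Gs)$ be admissible pairs and let $\bsigma=\bsigma_N\in\qs\SN$. Suppose that $\BJ$ is conditioned on $\cpt(E_N,G_N,\bsigma)$, and that $\bx_0\in\mathbb S_\bsigma(q_o)$ is independent of $(\BJ,\BB)$. Then
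\[
(C_N,\chi_N,q_N,H_N)\longrightarrow(C,\chi,q,H)
\]
uniformly on $[0,T]^2$, almost surely and in $L_p$ for every $p<\infty$.
\end{theo}

\begin{remark}
Taking $(E_N,G_N)=(\Es,\Gs)$ and $\bx_0$ of law $\mu^{q_o}_\bsigma$ gives \cite[Theorem 1.1]{DS}. The realization of $H_\BJ$ used there is obtained by collecting equal monomials in \eqref{potential}. The polynomial upper bound on $|f'|$ assumed there is not needed. The almost sure convergence holds however the systems of different sizes are coupled.
\end{remark}

We turn to the unconditioned model. For intervals $I_N,I_N'$, let $\Cr$ be the set of $\bsigma\in\qs\SN$ at which $\cpt(E,G,\bsigma)$ holds for some $(E,G)\in I_N\times I_N'$. Given $\BJ$ and $\bsigma$, let $\P^{N,q_o}_{\BJ,\bsigma}$ be the joint law of $\BB$ and of the solution of \eqref{diffusion} started from $\mu^{q_o}_\bsigma$. With sup-norms over $[0,T]^2$, put
\[
\err_{N,T}(\bsigma):=\|C_N-C\|_\infty\wedge1+\|\chi_N-\chi\|_\infty\wedge1+\|q_N-q\|_\infty\wedge1+\|H_N-H\|_\infty\wedge1 .
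\]
The following is \cite[Theorem 1.5]{DS}, the main result of that paper.

\begin{theo}\label{thm-uncond}
Let $I_N$ and $I_N'$ be open intervals whose endpoints converge to $\Es$ and to $\Gs>2\sqrt{\nu''(\qs^2)}$, respectively.\footnote{As is implicit in \eqref{eq:mean}, we assume $\E\#\Cr>0$. Then $I_N\times I_N'$ contains admissible pairs, so $(\Es,\Gs)$ is admissible.} Then for every $\rho>0$,
\begin{equation}\label{eq:mean}
\lim_{N\to\infty}\frac1{\E\#\Cr}\,\E\sum_{\bsigma\in\Cr}\P^{N,q_o}_{\BJ,\bsigma}\{\err_{N,T}(\bsigma)>\rho\}=0 .
\end{equation}
If in addition
\begin{equation}\label{eq:count}
\lim_{a\downarrow0}\liminf_{N\to\infty}\P\{\#\Cr>a\,\E\#\Cr\}=1,
\end{equation}
then $\P\{\Cr\ne\emptyset\}\to1$ and, conditionally on $\Cr\neq\emptyset$,
\begin{equation}\label{eq:prob}
\frac1{\#\Cr}\sum_{\bsigma\in\Cr}\P^{N,q_o}_{\BJ,\bsigma}\{\err_{N,T}(\bsigma)>\rho\}\longrightarrow0\qquad\text{in probability.}
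\end{equation}
\end{theo}

For models in which \eqref{eq:count} is known to hold, see \cite{Subag2nd,BSZ}.

The proof of Theorem \ref{thm-macro} in \cite{DS} extends the scheme of \cite{BDG}, which is also the basis of the more recent works \cite{DS2,AB}. It establishes self-averaging for seventeen empirical functions and uses Girsanov's formula to compute the law of the disorder given the trajectory. This leads to integral equations for the limits, from which $R$ is constructed by Picard iteration and \eqref{eqR}--\eqref{eqH} are extracted. For models driven by a random matrix there is a second route \cite{CCM,FMWW}. One discretizes time, reduces to approximate message passing, and then removes the discretization in the limiting equations. A rigorous cavity method for discrete-time iterations is given in \cite{DGPZ}.

Our proof rests on one estimate. If $\xi$ is a standard Gaussian vector and $V$ is a vector field, then
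\begin{equation}\label{eq:idea}
\xi\cdot V(\xi)\approx\tr V'(\xi),
\end{equation}
with an error (the Gaussian divergence of $V$) controlled by $|V|$ and the Hilbert--Schmidt norm of $V'$, in any dimension. The energy, the inner products of the force with the relevant vectors, and $\chi_N$ are all of the form $\xi\cdot V(\xi)$, up to explicit terms. Here $\xi$ is either the disorder or a Brownian increment. By variation of constants, each $\tr V'$ is expressed through the normalized trace $R_N$ of the Jacobian of the flow. Since \eqref{eq:idea} holds for the random quantities themselves, the \emph{random} functions $(R_N,C_N,q_N)$ approximately satisfy closed equations. That their limits are deterministic then follows from uniqueness.

The ingredients of this argument have a history. Gaussian integration by parts against a response function goes back to Novikov \cite{Novikov}, and physicists use it on the couplings to derive averaged dynamical equations; see for instance \cite{Franz}. The second moment of the error in \eqref{eq:idea} was computed by Stein \cite{Stein}. It was applied to the high temperature \abbr{tap} equations by Chatterjee \cite{Chatterjee}, and to high-dimensional statistics by Bellec and Zhang \cite{BZ}. Closest in spirit is the work of Bellec and Tan \cite{BT} on discrete-time algorithms for linear regression, where the memory terms are also random traces of Jacobians. We do not know of an earlier proof of \eqref{eqR}--\eqref{eqH}, or of the equations of \cite{CHS,CK}, along these lines. The passage from Theorem \ref{thm-macro} to Theorem \ref{thm-uncond}, by the Kac--Rice formula and the Cauchy--Schwarz inequality, is that of \cite{DS}. We shorten it by allowing measurable weights and by bounding the determinant directly.

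Theorem \ref{thm-macro} is proved in Section \ref{sec:macro}, where the main step is Proposition \ref{prop-ibp}, and Theorem \ref{thm-uncond} in Section \ref{sec:crit}. We use four textbook results, each stated where it is needed: Meyer's inequality, Gaussian concentration, the Kac--Rice formula, and the location of the edge of the \abbr{goe} spectrum. The other results of \cite{DS} concern the deterministic system \eqref{eqR}--\eqref{eqH} and are not revisited.

\section{Proof of Theorem \ref{thm-macro}}\label{sec:macro}

We rescale so that all vectors have length of order one. Put $\ve=N^{-1/2}$ and
\[
X_t=\ve\bx_t,\qquad W_t=\ve\BB_t,\qquad z=\ve\bsigma,\qquad h(x)=-N^{-1}H_\BJ(\sqrt N x).
\]
Then $|X_0|=1$, $|z|=\qs$, and
\[
C_N(s,t)=X_s\cdot X_t,\qquad \chi_N(s,t)=X_s\cdot W_t,\qquad q_N(s)=X_s\cdot z,\qquad H_N(s)=h(X_s).
\]
Equation \eqref{diffusion} becomes
\begin{equation}\label{eq:X}
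X_s=X_0+\int_0^sF(X_u)\,du+W_s,\qquad F(x):=-\lambda(|x|^2)x+\beta\nabla h(x),
\end{equation}
with $\lambda=f'$. As $f'$ need not be differentiable, we also consider \eqref{eq:X} with $\lambda$ equal to
\[
\lambda_N(r):=N\int_r^{r+1/N}f'(u)\,du .
\]
This function is $C^1$ and satisfies the lower bound \eqref{eq:fcond}. On each compact interval, $|\lambda_N'|$ and $N|\lambda_N-f'|$ are bounded uniformly in $N$.

Below, $c$ denotes a constant that may change from line to line. It depends only on $\nu,f,\beta,\qs,T$ and $\sup_N(|E_N|+|G_N|)$. We write $\|\cdot\|$ for the operator norm of a linear or multilinear map. Let $d=\sum_{p=2}^mN^p$ and
\[
\phi_0(x):=(b_px^{\otimes p})_{p=2}^m\in\R^d,\qquad\text{so that}\qquad \phi_0(x)\cdot\phi_0(y)=\nu(x\cdot y).
\]
Our first proposition, proved in Section \ref{sec:field}, describes the conditioned Hamiltonian.

\begin{prop}\label{prop-field}
There is an orthogonal projection $\Pi$ of $\R^d$ such that, given $\cpt(E_N,G_N,\bsigma)$,
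\begin{equation}\label{eq:h}
h(x)=\bv_N(x\cdot z)+\ve\,g\cdot\phi(x),\qquad \phi:=\Pi\phi_0,\qquad \bv_N:=\bv_{E_N,G_N},
\end{equation}
with $g$ a standard Gaussian vector in $\R^d$. Moreover $\phi(x)\cdot\phi(y)=U(x\cdot y,x\cdot z,y\cdot z)$ for a polynomial $U$ that does not depend on $N$, and
\begin{equation}\label{eq:Phi}
\Phi(x,y):=(\partial_1U)(x\cdot y,x\cdot z,y\cdot z)=\nu'(x\cdot y)-\frac{\nu'(x\cdot z)\nu'(y\cdot z)}{\nu'(\qs^2)}.
\end{equation}
\end{prop}

We take $g$ independent of $(X_0,W)$. All the a priori bounds are expressed through the single random variable
\[
\Lambda:=1+\ve\max_{2\le p\le m}\ \sup_{|y_1|,\dots,|y_p|\le1}\big|(\Pi g)_p\cdot(y_1\otimes\dots\otimes y_p)\big|
+\sup_{0\le t<s\le T}\frac{|W_s-W_t|}{(s-t)^{1/4}},
\]
where $(\Pi g)_p$ is the block of $\Pi g$ in $(\R^N)^{\otimes p}$. For $j\le2$, the $j$-th derivative of $x^{\otimes p}$ along unit vectors is a sum of at most $p^j$ elementary tensors of norm $|x|^{p-j}$. Since $\Pi$ is a contraction and $g\cdot\phi=\Pi g\cdot\phi_0$, it follows that
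\begin{equation}\label{eq:growth}
\|\phi^{(j)}(x)\|\le c(1+|x|)^{m-j},\qquad \|h^{(j)}(x)\|\le c\Lambda(1+|x|)^{m-j},\qquad j=0,1,2.
\end{equation}
The next proposition is proved in Section \ref{sec:bounds}.

\begin{prop}\label{prop-bounds}
{\rm(a)} We have $\sup_N\E\Lambda^p<\infty$ for every $p<\infty$, and $\sum_N\P\{\Lambda\ge M\}<\infty$ for some constant $M$.

{\rm(b)} Let $\lambda$ be $f'$ or $\lambda_N$. Whenever $\Lambda<\infty$, equation \eqref{eq:X} has a unique solution on $[0,T]$, and $\sup_{s\le T}|X_s|\le c\Lambda^c$.
\end{prop}

Fix this $M$, so that almost surely $\Lambda<M$ for all large $N$. By (b) and \eqref{eq:growth}, the sup-norms of $C_N,\chi_N,q_N,H_N$ are at most $c\Lambda^c$. By (a), their $L_p$ convergence therefore follows from their almost sure convergence.

On $\{\Lambda<M\}$, the solutions for $\lambda=f'$ and $\lambda=\lambda_N$ stay in a ball of radius $c$. On that ball $h$ and both drifts are $c$-Lipschitz, and the drifts differ by at most $c/N$. By Gronwall's lemma the two solutions, and hence their observables, differ by at most $c/N$. So it suffices to prove almost sure convergence when $\lambda=\lambda_N$, \emph{which we assume from now on}.

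The drift $F$ is now $C^1$. For $(s,u)\in\Delta_T$, define the Jacobian of the flow and its normalized trace by
\begin{equation}\label{eq:Rdef}
\partial_s\Ra(s,u)=F'(X_s)\Ra(s,u),\qquad \Ra(u,u)=I,\qquad R_N(s,u):=\frac1N\tr\Ra(s,u).
\end{equation}
Set both to zero for $u>s$. On $\{\Lambda\le M+1\}$ we have $|F(X_s)|+\|F'(X_s)\|\le c$. Since also $\partial_u\Ra(s,u)=-\Ra(s,u)F'(X_u)$, on this event
\begin{equation}\label{eq:reg}
\begin{gathered}
|X_s|+|W_s|+\|\Ra(s,u)\|\le c,\qquad |X_s-X_t|+|W_s-W_t|\le c|s-t|^{1/4},\\
R_N\ \text{is $c$-Lipschitz on }\Delta_T .
\end{gathered}
\end{equation}

Write $a_N\simeq a_N'$ if, almost surely, $a_N-a_N'\to0$ uniformly in $s,t\in[0,T]$. The following approximate identities are proved in Section \ref{sec:ibp}.

\begin{prop}\label{prop-ibp}
We have $z\cdot W_t\simeq0$, $W_s\cdot W_t\simeq s\wedge t$, and
\begin{align}
X_s\cdot W_t&\simeq\int_0^tR_N(s,u)\,du,\label{eq:ibp1}\\
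h(X_s)&\simeq\bv_\star(q_N(s))+\beta\int_0^sR_N(s,u)\Phi(X_s,X_u)\,du.\label{eq:ibp2}
\end{align}
Further, for each of the three choices $(Y,\iota)=(z,0),\ (W_t,0),\ (X_t,1)$,
\begin{equation}\label{eq:ibp3}
\begin{aligned}
Y\cdot\nabla h(X_s)\simeq{}&\bv_\star'(q_N(s))\,Y\cdot z+\beta\int_0^sR_N(s,u)\,Y\cdot\nabla_x\Phi(X_s,X_u)\,du\\
&+\iota\beta\int_0^tR_N(t,u)\Phi(X_s,X_u)\,du .
\end{aligned}
\end{equation}
\end{prop}

The last ingredient is proved in Section \ref{sec:unique}.

\begin{prop}\label{prop-unique}
The system \eqref{eq:bc}--\eqref{eqH} has at most one bounded continuous solution.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm-macro}]
Fix an outcome for which $\Lambda<M$ for all large $N$ and the conclusions of Proposition \ref{prop-ibp} hold. By \eqref{eq:reg} and the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence along which $(C_N,\chi_N,q_N)$ converges uniformly on $[0,T]^2$ and $R_N$ converges uniformly on $\Delta_T$. Call the limit $(C,\chi,q,R)$, put $K(s)=C(s,s)$, and extend $R$ by zero. The conditions \eqref{eq:bc} hold, and $\lambda_N(|X_s|^2)\to f'(K(s))$ uniformly. By \eqref{eq:ibp1}, $\chi(s,t)=\int_0^tR(s,u)\,du$. By \eqref{eq:ibp2}, $H_N$ converges uniformly to the function $H$ of \eqref{eqH}.

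Let $\mathsf A_R,\mathsf A_C,\mathsf A_q$ be the right sides of \eqref{eqR}, \eqref{eqC}, \eqref{eqq}. They are continuous on $\Delta_T$, on $[0,T]^2$ and on $[0,T]$, respectively. From \eqref{eq:Phi},
\[
Y\cdot\nabla_x\Phi(X_s,X_u)=\nu''(C_N(s,u))\,Y\cdot X_u-\frac{\nu''(q_N(s))\nu'(q_N(u))}{\nu'(\qs^2)}\,Y\cdot z .
\]
Hence the three cases of \eqref{eq:ibp3} give the uniform limits
\begin{align*}
z\cdot F(X_s)&\to\mathsf A_q(s),\qquad\qquad X_t\cdot F(X_s)\to\mathsf A_C(s,t),\\
W_t\cdot F(X_s)&\to-f'(K(s))\chi(s,t)+\beta^2\int_0^sR(s,u)\nu''(C(s,u))\chi(u,t)\,du=\int_0^{s\wedge t}\mathsf A_R(s,w)\,dw,
\end{align*}
the last equality by Fubini's theorem. We now take the inner product of \eqref{eq:X} with $z$, $W_t$ and $X_t$ in turn, and pass to the limit.

With $z$ we get $q(s)=q_o+\int_0^s\mathsf A_q(u)\,du$, which is \eqref{eqq}. With $W_t$, noting that $\chi(0,t)=0$, we get for $t\le s$
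\[
\int_0^tR(s,w)\,dw=t+\int_0^s\!\!\int_0^{u\wedge t}\mathsf A_R(u,w)\,dw\,du=\int_0^t\Big[1+\int_w^s\mathsf A_R(u,w)\,du\Big]dw .
\]
Differentiating in $t$ gives $R(s,t)=1+\int_t^s\mathsf A_R(u,t)\,du$, which is \eqref{eqR}. With $X_t$ we get, for all $r,s,t\in[0,T]$,
\begin{equation}\label{eq:Cint}
C(s,t)-C(r,t)=\int_r^s\big[\mathsf A_C(u,t)+R(t,u)\big]du .
\end{equation}
As $R(t,u)=0$ for $u>t$, the case $r=t\le s$ is \eqref{eqC}. Using \eqref{eq:Cint} twice and the symmetry of $C$, for $t<s$,
\[
K(s)-K(t)=\int_t^s\big[\mathsf A_C(u,s)+R(s,u)+\mathsf A_C(u,t)\big]du .
\]
Therefore $K'(s)=1+2\mathsf A_C(s,s)$, which is \eqref{eqK}.

So every subsequential limit solves \eqref{eq:bc}--\eqref{eqH}, and in particular a solution exists. It is Lipschitz: $R$ by \eqref{eq:reg}, $q$ by \eqref{eqq}, $C$ and $K$ by \eqref{eq:Cint}, and then $H$ by \eqref{eqH}. By Proposition \ref{prop-unique}, the limit depends neither on the subsequence nor on the outcome. This proves the almost sure convergence, and with it the theorem.
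\end{proof}

\subsection{Proof of Proposition \ref{prop-field}}\label{sec:field}
Before conditioning, $h(x)=\ve\,g_0\cdot\phi_0(x)$, where $g_0=(-N^{(p-1)/2}J_{i_1\cdots i_p})$ is a standard Gaussian vector in $\R^d$. The event $\cpt(E,G,\bsigma)$ says that $h(z)=E$ and $\nabla h(z)=Gz$. Let $e_2,\dots,e_N$ be an orthonormal basis of $z^\perp$, and put
\[
w_0=\phi_0(z),\qquad w_1=\phi_0'(z)z,\qquad w_i=\phi_0'(z)e_i\quad(2\le i\le N).
\]
The event then prescribes the values $(E,\qs^2G,0,\dots,0)$ for $(\ve\,g_0\cdot w_i)_{i=0}^N$. Differentiating $\phi_0(x)\cdot\phi_0(y)=\nu(x\cdot y)$ gives
\[
\big(\phi_0(x)\cdot w_0,\ \phi_0(x)\cdot w_1\big)^\top=\ell(x\cdot z),\qquad \phi_0(x)\cdot w_i=\nu'(x\cdot z)\,x\cdot e_i\quad(i\ge2),
\]
and shows that the Gram matrix of $w_0,\dots,w_N$ is block diagonal, with blocks $\Sigma$ and $\nu'(\qs^2)I_{N-1}$.

Let $\Pi$ project onto the orthogonal complement of these vectors. Conditioning does not change the law of $\Pi g_0$, and it fixes $(I-\Pi)g_0$ so that $\ve(I-\Pi)g_0\cdot\phi_0(x)=\bv_{E,G}(x\cdot z)$. This is \eqref{eq:h}. Subtracting from $\nu(x\cdot y)$ the inner product of the projections of $\phi_0(x)$ and $\phi_0(y)$ on the span of the $w_i$, we find
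\[
U(r,a,a')=\nu(r)-\Big(r-\frac{aa'}{\qs^2}\Big)\frac{\nu'(a)\nu'(a')}{\nu'(\qs^2)}-\ell(a)^\top\Sigma^+\ell(a').
\]
Differentiating in $r$ gives \eqref{eq:Phi}.\qed

\subsection{Proof of Proposition \ref{prop-bounds}}\label{sec:bounds}
(a) Each of the two random terms in $\Lambda$ is the supremum of a centered Gaussian process with variances at most $c/N$. Both have bounded mean. Indeed, the norm of a $p$-linear form is at most twice its maximum over a $\frac1{2p}$-net of the unit sphere. This is a maximum over at most $(1+4p)^{pN}$ tuples, so the norm of $(\Pi g)_p$ has mean at most $c\sqrt N$. The squared H\"older seminorm of $W$ is at most the average of the squared seminorms of the $N$ coordinates of $\BB$, so its mean is at most $c$.

By Gaussian concentration \cite[Theorem 5.8]{BLM}, the supremum of a centered Gaussian process with variances at most $v$ exceeds its mean by $r$ with probability at most $e^{-r^2/(2v)}$. Hence $\P\{\Lambda\ge c+r\}\le2e^{-Nr^2/c}$ for all $r\ge0$, which gives (a).

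(b) The function $y=X-W$ solves the ordinary differential equation $\dot y_s=F(y_s+W_s)$, with $F$ locally Lipschitz. So only the a priori bound needs proof. Let $\kappa=\max\{1,1/(4k-m)\}$, and suppose that $|y_s|\ge c_0\Lambda^\kappa$ for a large constant $c_0$. Then $|W_s|\le|y_s|/2$, so $|y_s|/2\le|X_s|\le2|y_s|$ and $X_s\cdot y_s\ge|y_s|^2/2$. By \eqref{eq:fcond} and \eqref{eq:growth},
\[
y_s\cdot\dot y_s\le-c^{-1}|y_s|^{4k}+c\Lambda|y_s|^m ,
\]
with $c$ independent of $c_0$. This is negative once $c_0^{4k-m}>c^2$. Since $|y_0|=1$, it follows that $|y_s|\le c_0\Lambda^\kappa$ on $[0,T]$.\qed

\subsection{Proof of Proposition \ref{prop-ibp}}\label{sec:ibp}
Let $\xi$ be a standard Gaussian vector in $\R^n$, and for a vector field $V:\R^n\to\R^n$ let
\[
\delta(V):=\xi\cdot V(\xi)-\tr V'(\xi).
\]
Meyer's inequality \cite[Propositions 1.5.4 and 1.5.8]{Nualart} provides a universal constant $c_1$ such that, for every $n$ and every bounded Lipschitz $V$,
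\begin{equation}\label{eq:meyer}
\E\,\delta(V)^4\le c_1\big(\E|V(\xi)|^4+\E\|V'(\xi)\|_\HS^4\big).
\end{equation}
We use the following local form of it.

\begin{lem}\label{lem-div}
Let $L:\R^n\to\R$ be $c_0$-Lipschitz. Let $V$ be a $C^1$ vector field with $|V|\le a$ and $\|V'\|_\HS\le a$ on $\{L\le M+1\}$. Then
\[
\E\big[\delta(V)^4;\ L(\xi)<M\big]\le2c_1(1+c_0)^4a^4 .
\]
\end{lem}

\begin{proof}
Put $\theta=1\wedge(M+1-L)_+$. The field $\theta V$ is locally Lipschitz and bounded by $a$. Its derivative $\theta V'+V\nabla\theta^\top$ has Hilbert--Schmidt norm at most $(1+c_0)a$ almost everywhere. It agrees with $V$ on the open set $\{L<M\}$. Apply \eqref{eq:meyer} to $\theta V$.
\end{proof}

By \eqref{eq:growth} and \eqref{eq:reg}, on $\{\Lambda<M\}$ both sides of each relation in Proposition \ref{prop-ibp} are H\"older-$\frac14$ in $(s,t)$, with constant $c$. It is therefore enough to prove almost sure convergence for each fixed rational $(s,t)$. Since $\bv_N\to\bv_\star$ coefficientwise, we may also replace $\bv_\star$ by $\bv_N$. By the Borel--Cantelli lemma, it then suffices to show that the difference $\mathsf e_N$ of the two sides satisfies
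\begin{equation}\label{eq:goal}
\E[\mathsf e_N^4;\ \Lambda<M]\le cN^{-2}.
\end{equation}

For $z\cdot W_t$ and $W_s\cdot W_t$ this is the usual fourth moment bound for sums of independent variables. The other relations come from Lemma \ref{lem-div}, with $L=\Lambda$ and $a=c\ve$. We shall differentiate $X$ with respect to finitely many Gaussian variables, holding the rest fixed. This is justified by the $C^1$ dependence on parameters of solutions of $\dot y_s=F(y_s+W_s)$, and the derivatives are given by variation of constants.

\medskip\noindent\emph{Step 1: the noise.}
For $t=0$ both sides of \eqref{eq:ibp1} vanish. For $t>0$, put $\xi=\BB_t/\sqrt t$ and write
\[
W_u=W^0_u+\ve\,t^{-1/2}(u\wedge t)\,\xi .
\]
The process $W^0$ is independent of $\xi$. Condition on $(X_0,g,W^0)$. Then $\Lambda$ is a $T^{1/4}$-Lipschitz function of $\xi$, and $\xi$ enters \eqref{eq:X} as the constant force $\ve t^{-1/2}\xi$ acting during $[0,t]$. Thus $\partial_\xi X_s=\ve t^{-1/2}\int_0^t\Ra(s,u)\,du$. For $V=\ve\sqrt t\,X_s$ we obtain
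\[
\xi\cdot V=X_s\cdot W_t,\qquad V'=\frac1N\int_0^t\Ra(s,u)\,du .
\]
So the difference of the two sides of \eqref{eq:ibp1} is exactly $\delta(V)$. On $\{\Lambda\le M+1\}$, \eqref{eq:reg} gives $|V|\le c\ve$ and $\|V'\|_\HS\le\sqrt N\|V'\|\le c\ve$. Lemma \ref{lem-div} yields \eqref{eq:goal}.

\medskip\noindent\emph{Step 2: the disorder.}
Now condition on $(X_0,W)$ and take $\xi=g$, of which $\Lambda$ is a $1$-Lipschitz function. By \eqref{eq:h}, $g$ enters the drift only through the term $\beta\ve\,\phi'(x)^\top g$, where $\phi'(x)$ is a $d\times N$ matrix. Hence
\[
\partial_gX_s=\beta\ve\int_0^s\Ra(s,u)\phi'(X_u)^\top du,\qquad\text{while}\qquad \partial_gz=\partial_gW_t=0 .
\]
For \eqref{eq:ibp2} take $V=\ve\phi(X_s)$. Then $g\cdot V=h(X_s)-\bv_N(q_N(s))$ and
\begin{equation}\label{eq:V1}
V'=\frac\beta N\int_0^s\phi'(X_s)\Ra(s,u)\phi'(X_u)^\top du .
\end{equation}
For \eqref{eq:ibp3} take $V=\ve\phi'(X_s)Y$. Then $g\cdot V=Y\cdot\nabla h(X_s)-\bv_N'(q_N(s))\,Y\cdot z$ and
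\begin{equation}\label{eq:V2}
V'=\frac\beta N\int_0^s\phi_Y'(X_s)\Ra(s,u)\phi'(X_u)^\top du+\iota\,\frac\beta N\int_0^t\phi'(X_s)\Ra(t,u)\phi'(X_u)^\top du,
\end{equation}
where $\phi'_Y(x)$ is the $d\times N$ matrix $w\mapsto\phi''(x)[Y,w]$.

On $\{\Lambda\le M+1\}$ we have $|V|\le c\ve$ in both cases, by \eqref{eq:growth} and \eqref{eq:reg}. Each integrand in \eqref{eq:V1} and \eqref{eq:V2} has operator norm at most $c$ and rank at most $N$, so $\|V'\|_\HS\le c\ve$ as well. By Lemma \ref{lem-div}, $\delta(V)=g\cdot V-\tr V'$ obeys the bound \eqref{eq:goal}.

\medskip\noindent\emph{Step 3: the traces.}
It remains to compute $\tr V'$. Differentiating $\phi(x)\cdot\phi(y)=U(x\cdot y,x\cdot z,y\cdot z)$ once in $x$ and once in $y$ gives the identity of $N\times N$ matrices
\begin{equation}\label{eq:lowrank}
\phi'(y)^\top\phi'(x)=\Phi(x,y)\,I+\alpha_1y^\top+\alpha_2z^\top,\qquad
\alpha_j:=(\partial_1\partial_jU)\,x+(\partial_3\partial_jU)\,z ,
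\end{equation}
with the derivatives of $U$ evaluated at $(x\cdot y,x\cdot z,y\cdot z)$. For bounded $x,y,Y$, the vectors $\alpha_j$ and their $x$-derivatives in the direction $Y$ are bounded uniformly in $N$. For any vectors $\alpha,w$ and matrix $\Ra$ we have $|\tr(\alpha w^\top\Ra)|\le|\alpha||w|\,\|\Ra\|$. So by cyclicity of the trace, \eqref{eq:lowrank} and its $x$-derivative in the direction $Y$ give
\begin{align*}
\Big|\frac1N\tr\big[\phi'(x)\Ra\,\phi'(y)^\top\big]-\Phi(x,y)\,\frac{\tr\Ra}N\Big|&\le\frac cN,\\
\Big|\frac1N\tr\big[\phi_Y'(x)\Ra\,\phi'(y)^\top\big]-Y\cdot\nabla_x\Phi(x,y)\,\frac{\tr\Ra}N\Big|&\le\frac cN,
\end{align*}
whenever $|x|,|y|,|Y|$ and $\|\Ra\|$ are bounded as in \eqref{eq:reg}. Apply this with $(x,y)=(X_s,X_u)$. On $\{\Lambda<M\}$, the traces of \eqref{eq:V1} and \eqref{eq:V2} are then within $c/N$ of the integral terms in \eqref{eq:ibp2} and \eqref{eq:ibp3}, respectively. Together with Step 2, this proves \eqref{eq:goal}.\qed

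\begin{remark}
With the exponent $2$ in place of $4$, \eqref{eq:meyer} follows from the elementary identity $\E\,\delta(V)^2=\E|V|^2+\E\tr(V'V')$ of \cite{Stein}. By passing to subsequences, this already gives convergence in probability and in $L_p$, which is all that Theorem \ref{thm-uncond} requires. The fourth moment serves only to make the errors summable in $N$.
\end{remark}

\subsection{Proof of Proposition \ref{prop-unique}}\label{sec:unique}
Take two bounded continuous solutions, and let $D(s)$ be the largest difference between their components $R,C,K,q$ at times up to $s$. The right sides of \eqref{eqR}--\eqref{eqK} at $(s,t)\in\Delta_T$ involve only such times. Since $f'$ is locally Lipschitz and $\nu,\bv_\star$ are polynomials, these right sides differ by at most $c'D(s)$, where $c'$ depends on the bounds on the two solutions. Integrate \eqref{eqq} and \eqref{eqK} from time $0$. Then integrate \eqref{eqR} and \eqref{eqC} from the diagonal, where $R=1$ and $C=K$. This gives $D(s)\le2c'\int_0^sD(u)\,du$, so $D\equiv0$ by Gronwall's lemma. Finally, \eqref{eqH} determines $H$.\qed

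\section{Critical points and the Kac--Rice formula}\label{sec:crit}

In this section $\BJ$ has its unconditional law. For $\bsigma\in\qs\SN$ put
\[
\mathsf D(\bsigma):=|\det\nsp^2H_\BJ(\bsigma)|,
\]
where $\nsp^2$ is the Riemannian Hessian. By the Gram matrix computed in Section \ref{sec:field}, $\nsp H_\BJ(\bsigma)$ is a centered Gaussian vector with covariance $\nu'(\qs^2)I_{N-1}$, independent of the pair $(-H_\BJ(\bsigma)/N,\,-\partial_\perp H_\BJ(\bsigma)/|\bsigma|)$. Let $\varphi_N$ be the density of this vector at zero. Let $\eta_N$ be the law of the pair, which is carried by the admissible $(E,G)$. Neither depends on $\bsigma$.

\begin{prop}\label{prop-KR}
For every Borel function $\Gamma(\bsigma,\BJ)\ge0$,
\[
\E\sum_{\bsigma\in\Cr}\Gamma(\bsigma,\BJ)=\varphi_N\int_{\qs\SN}d\bsigma\int_{I_N\times I_N'}d\eta_N(E,G)\ \E\big[\mathsf D(\bsigma)\Gamma(\bsigma,\BJ)\,\big|\,\cpt(E,G,\bsigma)\big].
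\]
\end{prop}

\begin{proof}
We use the weighted Kac--Rice formula \cite[Theorem 6.4 and Proposition 6.5]{AW}. Let $Z$ be an $\R^n$-valued Gaussian field on an open subset of $\R^n$, with $C^2$ paths and non-degenerate marginals of density $p_{Z(t)}$, and jointly Gaussian with $\BJ$. Then for compact $S$ and bounded continuous $\Gamma$,
\[
\E\sum_{t\in S:\,Z(t)=0}\Gamma(t,\BJ)=\int_S\E\big[|\det Z'(t)|\,\Gamma(t,\BJ)\,\big|\,Z(t)=0\big]\,p_{Z(t)}(0)\,dt .
\]
Apply this to the gradient of $H_\BJ$ in local charts, with a partition of unity. For bounded continuous $\Gamma$ we get
\[
\E\sum_{\bsigma:\,\nsp H_\BJ(\bsigma)=0}\Gamma(\bsigma,\BJ)=\varphi_N\int_{\qs\SN}\E\big[\mathsf D(\bsigma)\Gamma(\bsigma,\BJ)\,\big|\,\nsp H_\BJ(\bsigma)=0\big]\,d\bsigma .
\]
Each side is the integral of $\Gamma$ against a finite Borel measure on $\qs\SN\times\R^d$. The two measures therefore coincide, and the identity holds for all Borel $\Gamma\ge0$. Now multiply $\Gamma$ by the indicator that the pair above lies in $I_N\times I_N'$, and condition on the value of that pair.
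\end{proof}

The assumption on $\Gs$ enters only through the next lemma. Its proof uses the concentration of linear eigenvalue statistics, as in \cite{GZ}.

\begin{lem}\label{lem-det}
There is $c_2<\infty$ such that for all large $N$, all $\bsigma\in\qs\SN$ and all admissible $(E,G)\in I_N\times I_N'$,
\[
\E\big[\mathsf D(\bsigma)^2\,\big|\,\cpt(E,G,\bsigma)\big]^{1/2}\le c_2\,\E\big[\mathsf D(\bsigma)\,\big|\,\cpt(E,G,\bsigma)\big].
\]
\end{lem}

\begin{proof}
By rotation invariance we may take $\bsigma$ on the first coordinate axis. Then
\[
\nsp^2H_\BJ(\bsigma)=\mathbf M-\frac{\partial_\perp H_\BJ(\bsigma)}{|\bsigma|}\,I,\qquad \mathbf M:=(\partial_i\partial_jH_\BJ(\bsigma))_{i,j\ge2}.
\]
The matrix $\mathbf M$ involves only couplings with exactly two indices different from $1$. The conditioning involves only those with at most one such index, so it does not affect $\mathbf M$. Put $\gamma=\nu''(\qs^2)$. Differentiating the covariance gives $\E[\mathbf M_{ij}\mathbf M_{kl}]=\frac\gamma N(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$. So the conditioned Hessian has the law of $\mathbf M+GI$ with
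\[
\mathbf M=\sqrt{\gamma/(2N)}\,(\mathbf Z+\mathbf Z^\top),
\]
where $\mathbf Z$ is an $(N-1)\times(N-1)$ matrix of independent standard Gaussians.

Choose $\tau>0$ with $\inf I_N'\ge2\sqrt\gamma+2\tau$ for large $N$. Let $\zeta_i$ be the eigenvalues of $\mathbf M+GI$, and set
\[
S:=\sum_i\log(|\zeta_i|\vee\tau).
\]
By the Hoffman--Wielandt and Cauchy--Schwarz inequalities, $S$ is an $L$-Lipschitz function of $\mathbf Z$, with $L=\sqrt{2\gamma}/\tau$. Gaussian concentration \cite[Theorem 5.5]{BLM} gives $\E e^{\theta(S-\E S)}\le e^{\theta^2L^2/2}$ for all real $\theta$. Since $\mathsf D\le e^S$, it follows that
\[
(\E\,\mathsf D^2)^{1/2}\le e^{\E S+L^2},\qquad \P\{S<\E S-2L\}\le e^{-2}.
\]
The smallest eigenvalue of the \abbr{goe} matrix $\mathbf M$ converges in probability to $-2\sqrt\gamma$ \cite[Theorem 2.1.22]{AGZ}. So with probability tending to one, uniformly in $G\in I_N'$, all the $\zeta_i$ exceed $\tau$, and then $\mathsf D=e^S$. Hence $\E\,\mathsf D\ge\frac12e^{\E S-2L}$ for large $N$, and we may take $c_2=2e^{L^2+2L}$.
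\end{proof}

\subsection*{Proof of Theorem \ref{thm-uncond}}
The function $\Gamma(\bsigma,\BJ):=\P^{N,q_o}_{\BJ,\bsigma}\{\err_{N,T}(\bsigma)>\rho\}$ takes values in $[0,1]$. It is Borel, because $\err_{N,T}$ is jointly measurable in $(\bsigma,\BJ,\bx_0,\BB)$ and $\mu_\bsigma^{q_o}$ depends continuously on $\bsigma$. Let
\[
\pi_N:=\sup\ \E\big[\Gamma(\bsigma,\BJ)\,\big|\,\cpt(E,G,\bsigma)\big],
\]
the supremum being over $\bsigma\in\qs\SN$ and admissible $(E,G)\in I_N\times I_N'$. Applying Theorem \ref{thm-macro} to a sequence $(E_N,G_N,\bsigma_N)$ that attains this supremum up to $1/N$, we see that $\pi_N\to0$. By the Cauchy--Schwarz inequality, the bound $\Gamma^2\le\Gamma$ and Lemma \ref{lem-det},
\[
\E\big[\mathsf D(\bsigma)\Gamma(\bsigma,\BJ)\,\big|\,\cpt(E,G,\bsigma)\big]\le c_2\sqrt{\pi_N}\ \E\big[\mathsf D(\bsigma)\,\big|\,\cpt(E,G,\bsigma)\big].
\]
Integrate this inequality and use Proposition \ref{prop-KR} on both sides, with the weights $\Gamma$ and $1$. This gives
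\[
\E\sum_{\bsigma\in\Cr}\Gamma(\bsigma,\BJ)\le c_2\sqrt{\pi_N}\ \E\#\Cr ,
\]
which proves \eqref{eq:mean}.

Now assume \eqref{eq:count}. It implies at once that $\P\{\Cr\ne\emptyset\}\to1$. For any $a,a'>0$, Markov's inequality gives
\[
\P\Big\{\sum_{\bsigma\in\Cr}\Gamma(\bsigma,\BJ)>a'\,\#\Cr\Big\}\le\P\{\#\Cr\le a\,\E\#\Cr\}+\frac{c_2\sqrt{\pi_N}}{aa'} .
\]
Letting $N\to\infty$ and then $a\downarrow0$ proves \eqref{eq:prob}.\qed

\end{document}
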